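\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{Solvable points on genus one curves over henselian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus one with a divisor whose degree is a power of $p$. We prove that $C$ has a point over a metabelian extension when the ground field is henselian of residue characteristic $p$. The valuation and the residue field are arbitrary, and abelian extensions do not suffice. We also find solvable points over the fraction fields of two-dimensional complete local domains of residue characteristic $p$, and for smooth families over $p$-henselian bases of any dimension. For curves of other degrees over a henselian field we show that the problem is equivalent to the one over the perfection of the residue field. In particular every genus one curve over $\Q_p$ has a metabelian point.
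\end{abstract}
\maketitle

\section{Introduction}

For a field $F$ we write $F^{per}$ for its perfection, $F^{sol}$ for the union of the finite solvable Galois extensions of $F^{per}$, and $F^{met}=(F^{ab})^{ab}$ for the maximal metabelian extension of $F$ itself. Points with values in $F^{sol}$ and $F^{met}$ are called \emph{solvable} and \emph{metabelian}. Genus one curves are smooth, projective and geometrically irreducible. Such a curve has \emph{$p$-power degree} if it carries a divisor whose degree is a power of the prime $p$. A \emph{henselian field} is a field with a non-trivial henselian valuation of any rank.

P\'al conjectured that all genus one curves have solvable points. Theorem 1.1 of \cite{Pal2} asserts this for curves of $p$-power degree over a complete discretely valued field with perfect residue field of characteristic $p$. The errata in that paper leave the case of an imperfect residue field open. Our first result removes the conditions on the valuation and the residue field, and gives the best possible derived length.

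\begin{theorem}\label{A}
Let $F$ be a henselian field of residue characteristic $p>0$. Then every genus one curve of $p$-power degree over $F$ has a metabelian point.
\end{theorem}

For every $p$ there is such a curve over $\Q_p$ without abelian points (Proposition \ref{sharp}). Our second result, which is the main one, goes beyond valued fields.

\begin{theorem}\label{B}
Let $R$ be a domain which is henselian along $pR$, and let $C$ be a genus one curve of $p$-power degree over its fraction field $K$. Assume that one of the following holds:
\begin{itemize}
\item[$(i)$] the ring $R[1/p]$ is noetherian of dimension at most one,
\item[$(ii)$] the curve $C$ extends to a smooth proper curve over $R[1/p]$ with a line bundle whose degree is a power of $p$.
\end{itemize}
Then $C$ has a solvable point.
\end{theorem}

Case $(i)$ covers every complete noetherian local domain of dimension at most two and residue characteristic $p$, such as $\Z_p[[t]]$. It also covers the fields of meromorphic functions on $p$-adic affinoid curves. It imposes no condition on the reduction of $C$ or on its $j$-invariant. Case $(ii)$ applies to integral $p$-adic affinoids of any dimension.

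Over henselian fields we can also say exactly what happens at the other primes.

\begin{theorem}\label{T}
Let $F$ be a henselian field with residue field $k$ and let $l$ be a prime. All genus one curves of $l$-power degree over $F$ have metabelian points if and only if the same is true over $k^{per}$. The same equivalence holds for solvable points.
\end{theorem}

\begin{corollary}\label{Q}
Let $F$ be a henselian field whose residue field is separably closed or algebraic over a finite field. Then every genus one curve over $F$ has a metabelian point.
\end{corollary}

Clark \cite[\S4.6]{Cl} records Mazur's suggestion that genus one curves over $\Q$ have metabelian points, and lists the question as open even over $\Q_p$. Corollary \ref{Q} answers the local question. For solvable points over $\Q$ see \c{C}iperiani--Wiles \cite{CW}, and for other genera see \cite{Pal1}.

We do not prove P\'al's conjecture. By Theorem \ref{T}, removing the degree hypothesis from his theorem is equivalent to the conjecture for all fields of characteristic $p$. Extending Theorem \ref{B}$(i)$ to three-dimensional complete local domains, for every $p$, would imply the conjecture over $\mathbb C(t)$ (Remark \ref{three}).

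Section 2 contains two successive approximation lemmas for formal groups. The first is the trace argument of Coates and Greenberg \cite{CG}, carried out over perfectoid algebras. The second is a form of Cartan's lemma, familiar from patching \cite{HH}; compare also \cite{He}. Section 3 treats henselian fields, and its prime-to-$p$ part follows ideas of Lang and Tate \cite{LT}. In Section 4 we prove Theorem \ref{B}. We find one point over the supersingular region of a perfectoid space and another over the nearly ordinary region. Their difference is approximated by a global point up to a locally constant sign, and an elementary identity (Lemma \ref{sign}) lets us glue in spite of the sign. No result of \cite{Pal2} is used.

\section{Formal groups over perfectoid algebras}

\begin{notation}
A perfectoid algebra means one over the completion of $\Q_p(p^{1/p^\infty})$, in the sense of \cite{Sch}. Let $\m$ be the maximal ideal of the valuation ring of that field. It is generated by the elements $p^\delta$ with $0<\delta\in\Z[1/p]$. We give a perfectoid algebra $\B$ its spectral norm, and write $\B^\circ$ and $\B^{\circ\circ}$ for its closed and open unit balls. Formal group laws are commutative and one-dimensional, and their operations are denoted by $\oplus$ and $\ominus$.
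\end{notation}

\begin{theorem}[Scholze, Kedlaya--Liu]\label{perf}
Let $\B$ be a perfectoid algebra and let $X=\operatorname{Spa}(\B,\B^\circ)$.
\begin{itemize}
\item[$(i)$] The presheaf $\OO$ on $X$ is a sheaf, $\OO(X)=\B$, and $\m$ kills $H^1(X,\OO^+)$.
\item[$(ii)$] The completed residue fields of $X$ are perfectoid.
\item[$(iii)$] Every finite \'etale $\B$-algebra $\B'$ is perfectoid, and $\B'^\circ$ is almost finite \'etale over $\B^\circ$.
\item[$(iv)$] Taking global sections identifies line bundles on $X$ with invertible $\B$-modules.
\end{itemize}
\end{theorem}

\begin{proof}
See Theorem 6.3, Corollary 6.7 and Theorem 7.9 of \cite{Sch} for the first three claims, and Theorem 2.7.7 of \cite{KL} for the last.
\end{proof}

\begin{lemma}\label{trace}
Let $\B'$ be a finite \'etale Galois algebra with group $\Gamma$ over a perfectoid algebra $\B$, and let $\Phi$ be a formal group law over $\B'^\circ$. Suppose that $\Gamma$ acts on $\Phi(\B'^{\circ\circ})$ by group automorphisms $t\mapsto\sigma*t$ with
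$$\|\sigma*t-\sigma(t)\|\le\|t\|^2.$$
Then $H^1(\Gamma,\Phi(\B'^{\circ\circ}))=0$.
\end{lemma}

\begin{proof}
Let $e\in\B'\otimes_\B\B'$ be the idempotent of the diagonal. By Theorem \ref{perf}$(iii)$, for every $\delta>0$ we have $p^\delta e=\sum x_i\otimes y_i$ with $x_i,y_i\in\B'^\circ$. Hence $p^\delta=\sum x_i\operatorname{Tr}(y_i)$. Multiplying the conjugates of this equation shows that $p^{\delta|\Gamma|}$ lies in the ideal $\operatorname{Tr}(\B'^\circ)$ of $\B^\circ$. So for every $M>1$ there is a $\theta\in\B'$ of trace one with $\|\theta\|\le M$.

Let $c$ be a cocycle, put $r=\max\|c_\sigma\|<1$, and choose $M$ with $M^2r<1$. The cocycle relation gives $\|c_{\sigma\tau}-c_\sigma-\sigma(c_\tau)\|\le r^2$. Therefore $b=\sum_\tau\tau(\theta)c_\tau$ satisfies
$$\|b\|\le Mr,\qquad\|\sigma(b)-b+c_\sigma\|\le Mr^2.$$
The cohomologous cocycle $c_\sigma\oplus(\sigma*b)\ominus b$ has norm at most $(M^2r)r$. On repeating this step with the same $\theta$, the cocycles and the corrections tend to zero. The $\Phi$-sum of the corrections converges and shows that $c$ is a coboundary.
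\end{proof}

\begin{lemma}\label{cartan}
Let $X=\operatorname{Spa}(\B,\B^\circ)$ be as above, let $X=U_1\cup U_2$ be an open cover, and put $U_{12}=U_1\cap U_2$. Let $\Phi$ be a formal group law over $\B^\circ$. Then every $t\in\m\OO^+(U_{12})$ is of the form $t_1\ominus t_2$ with $t_i\in\m\OO^+(U_i)$.
\end{lemma}

\begin{proof}
Suppose that $t\in p^\delta\OO^+(U_{12})$, and fix $\eta\in\Z[1/p]$ with $0<\eta\le\delta/3$. By Theorem \ref{perf}$(i)$ and the Mayer--Vietoris sequence, $t=s_1-s_2$ with $s_i\in p^{\delta-\eta}\OO^+(U_i)$. Then $t\ominus s_1\oplus s_2$ is divisible by $p^{2\delta-2\eta}$, and hence by $p^{\delta+\eta}$. Now repeat with the same $\eta$. The process converges because $\OO^+(U)$ is $p$-adically complete for every open $U$.
\end{proof}

For a $\B$-scheme $Y$ and an open $U\subseteq X$ let $Y(U)$ be the set of morphisms of locally ringed spaces $U\to Y$ over $\operatorname{Spec}\B$. These sets form a sheaf on $X$.

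\begin{lemma}\label{global}
Let $Y$ be open in a closed subscheme $\overline Y$ of $\mathbb P^n_\B$. If $Y(X)\ne\emptyset$ then $Y(\B)\ne\emptyset$.
\end{lemma}

\begin{proof}
By Theorem \ref{perf}$(iv)$ an element of $Y(X)$ gives an invertible $\B$-module with $n+1$ elements satisfying the equations of $\overline Y$. Every maximal ideal of the Banach algebra $\B$ is the support of a point of $X$. So these elements generate the module, and the resulting map $\operatorname{Spec}\B\to\overline Y$ sends all closed points into $Y$. It therefore factors through $Y$.
\end{proof}

\begin{theorem}[Elkik, Gabber--Ramero]\label{elkik}
Let $B$ be a ring without $p$-torsion which is henselian along $pB$, and let $\widehat B$ be its $p$-adic completion. For every smooth quasi-projective $B[1/p]$-scheme $Y$ the image of $Y(B[1/p])$ in $Y(\widehat B[1/p])$ is dense.
\end{theorem}

\begin{proof}
See Proposition 5.4.21 of \cite{GR}.
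\end{proof}

\section{Metabelian points over henselian fields}

\begin{notation}
We write $\overline F$ for an algebraic closure of $F$ and $\Gamma_F$ for the absolute Galois group. A genus one curve with Jacobian $E$ defines a class in $H^1(F,E)$, and it has $l$-power degree exactly when this class is $l$-primary. If $F$ is perfect, a class killed by $n$ comes from $H^1(F,E[n])$, where $E[n]=E(\overline F)[n]$.
\end{notation}

\begin{lemma}\label{easy}
Let $M$ be a finite $\Gamma_F$-module and let $c\in H^1(F,M)$. If $M$ is a cyclic group then $c$ dies over $F^{met}$. If $\Gamma_F$ acts through a solvable group then $c$ dies over $F^{sol}$.

In particular genus one curves of $2$-power or $3$-power degree have solvable points, and those of $p$-power degree over a perfect field of characteristic $p$ have metabelian points.
\end{lemma}

\begin{proof}
A cocycle defines a homomorphism $\Gamma_F\to M\rtimes\operatorname{Aut}(M)$ and vanishes on its kernel. The image is metabelian in the first case and solvable in the second. For the last claim, note that $GL_2(\Z/l^m)$ is solvable when $l\le3$, and that $E[p^m]$ is cyclic in characteristic $p$.
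\end{proof}

\begin{lemma}\label{dense}
Let $F$ be a henselian field and let $C$ be a smooth curve over $F$.
\begin{itemize}
\item[$(i)$] If $F$ is dense in a valued field $F'$ and $C(F')\ne\emptyset$, then $C(F)\ne\emptyset$.
\item[$(ii)$] If $C$ has a point over $(F^{per})^{met}$, then it has one over $F^{met}$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a given point, $C$ is an open part of a plane curve $g(s,z)=0$ on which $\partial g/\partial z\ne0$. Approximate both coordinates of an $F'$-point by elements of $F$ and correct $z$ by Hensel's lemma. This proves $(i)$.

For $(ii)$ we may assume that $F$ has characteristic $p$. By $(i)$ it suffices to show that $F^{met}$ is dense in $(F^{per})^{met}=F^{met}F^{per}$. Let $q$ be a power of $p$, let $a\in F$ and $e\in F^*$, and let $x^q-e^{q-1}x=a$. The roots of this equation differ by elements of $e\mathbb F_q$, so $x\in F^{met}$. We have $|x|\le\max(|e|,|a|^{1/q})$ and $(x-a^{1/q})^q=e^{q-1}x$. Hence $x$ tends to $a^{1/q}$ as $e$ tends to zero.
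\end{proof}

\begin{definition}\label{semistable}
Let $E$ be an elliptic curve over a perfect henselian field $F$ with residue field $k$. A Weierstrass equation for $E$ over the valuation ring of $\overline F$ is \emph{semi-stable} if $\Delta$ or $c_4$ is a unit. Such equations exist. If $j=j(E)$ is integral, the Legendre form has smooth reduction, with the Deuring form in its place in residue characteristic $2$. Otherwise we take
\begin{equation}\label{tate}
y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}.\tag{3.4.1}
\end{equation}
This curve has split nodal reduction and is isomorphic to $E$ over an extension of degree at most two.

Two semi-stable equations differ by an integral change of variables whose scaling factor is a unit; the proof of \cite[VII.1.3]{Si} works over any valuation ring. So the group $E^0\subseteq E(\overline F)$ of points with non-singular reduction and the kernel of reduction $E^1\subseteq E^0$ do not depend on the equation, and they are stable under $\Gamma_F$. By Hensel's lemma $E^0/E^1$ is the group of smooth $\overline k$-points of the reduced cubic, and $E^1$ is uniquely $l$-divisible for every prime $l$ invertible in $k$.
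\end{definition}

\begin{proposition}\label{tame}
Theorem \ref{T} holds when $l$ is invertible in $k$.
\end{proposition}

\begin{proof}
First assume the claim over $k^{per}$, and let $c\in H^1(F,E)$ be killed by $n=l^m$. By Lemma \ref{dense} we may suppose that $F$ is perfect.

Let $D\subseteq\overline F^*$ be the group of all roots of elements of $F^*$. The valuation $v$ maps $D/F^*$ onto $v(\overline F^*)/v(F^*)$ with divisible kernel. Choose a complement $D'/F^*$ to the kernel and put $F'=F(D')\subseteq F^{met}$. For each finite subgroup $D''/F^*$ of $D'/F^*$, the degree of $F(D'')|F$ is at most $[D'':F^*]$, which is at most its ramification index. Thus $F'$ has residue field $k$, and its value group is divisible.

Let $L|F'$ be algebraic. The inertia group $I\subseteq\Gamma_L$ is a pro-$p$ group if $k$ has characteristic $p>0$, and is trivial otherwise. Since $E^1$ is uniquely $l$-divisible, we get isomorphisms
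\begin{equation}\label{red}
H^1(L,E^0)[l^\infty]\cong H^1\bigl(\Gamma_L/I,(E^0/E^1)^I\bigr)[l^\infty]\tag{3.5.1}
\end{equation}
compatible with restriction.

Suppose that $j(E)$ is not integral. Then $E^0[n]$ is cyclic of order $n$, and so is $E[n]/E^0[n]$. By Lemma \ref{easy} the restriction of $c$ to $F^{met}$ comes from $H^1(F^{met},E^0[n])$. Over $F^{met}$ we may use \eqref{tate}, so that $E^0/E^1=\overline k^*$. Hence $c$ dies over $F^{met}$ by \eqref{red} and Hilbert's Theorem 90.

Suppose that $j(E)$ is integral, and take $L=F'$. Now $E^0=E(\overline F)$. The group $\Gamma_{F'}$ acts on the reduced elliptic curve by semi-linear automorphisms, and $I$ acts by $\overline k$-automorphisms. If the latter action is non-trivial, its image contains an automorphism $g$ of order $p$. Then $1+g+\dots+g^{p-1}=0$, so $p$ kills $(E^0/E^1)^I$, and $c$ dies over $F'$ by \eqref{red}.

If $I$ acts trivially, the reduced curve descends to an elliptic curve $E_0$ over $k^{per}$, and \eqref{red} turns $c$ into an $l$-primary class in $H^1(k^{per},E_0)$. By assumption this class dies over a finite metabelian, respectively solvable, extension. Let $F_1|F$ be the corresponding unramified extension, which has the same Galois group. Then $c$ dies over $F'F_1$, as required.

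Conversely, take a class in $H^1(k^{per},E_0)[n]$. After applying a power of the Frobenius automorphism of $k^{per}$ if necessary, we may assume that $E_0$ is defined over $k$. Lift it to an elliptic curve $\mathcal E$ over the valuation ring $\OO_F$. Since $H^1(\OO_F,\mathcal E[n])=H^1(k^{per},E_0[n])$, our torsor lifts to a smooth proper curve over $\OO_F$ whose generic fibre has $l$-power degree. A metabelian or solvable point on that fibre reduces to a point of the same kind over $k^{per}$.
\end{proof}

\begin{proposition}\label{wild}
Theorem \ref{A} holds when $F$ has characteristic zero and the valuation has rank one.
\end{proposition}

\begin{proof}
Choose a compatible system of $p$-power roots of each $a\in\OO_F$, and let $F_\infty\subseteq F^{met}$ be the field they generate. The rule $T_a\mapsto a$ defines a point of the perfectoid polydisc with coordinates $T_a^{1/p^\infty}$, whose completed residue field is the completion of $F_\infty$. By Theorem \ref{perf} this field and its finite extensions are perfectoid. Surjectivity of Frobenius modulo $p$ passes to unions and completions, so the completion $\B$ of $F^{met}$ is perfectoid. Its value group is divisible.

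Let the curve be given by $c\in H^1(F,E[n])$ with $n=p^m$. The formal group $\Phi$ of a semi-stable equation has height one or two. Hence $E^1[n]$ contains a point of order $n$, and $E[n]/E^1[n]$ is cyclic. By Lemma \ref{easy} the restriction of $c$ to $\B$ is represented by a cocycle with values in $E^1[n]$.

As the value group of $\B$ is divisible, we can rescale the equation by a unit so that its invariant differential is defined over $\B$. Let $\B'|\B$ be a finite Galois extension over which the equation and the cocycle are defined. Each conjugate equation is obtained by a substitution $(x,y)\mapsto(x+r,y+sx+r')$ with $r,s,r'$ integral. It replaces the parameter $t=-x/y$ by
$$(t+rw)/(1-st-r'w),\qquad\text{where }w=-1/y=t^3+\cdots.$$
So the Galois action on the kernel of reduction $\Phi(\B'^{\circ\circ})$ satisfies the hypothesis of Lemma \ref{trace}. The curve therefore has a point over $\B$, and Lemma \ref{dense}$(i)$ gives one over $F^{met}$.
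\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In characteristic $p$ apply Lemmas \ref{easy} and \ref{dense}. In characteristic zero, $\OO_F[1/p]$ is a henselian valuation ring, possibly equal to $F$, whose residue field $F_0$ has characteristic zero. The image of $\OO_F$ in $F_0$ is a henselian valuation ring whose smallest non-zero prime is the radical of $(p)$. Its localisation at this prime is henselian of rank one. So the theorem holds over $F_0$ by Proposition \ref{wild}. If $F\ne F_0$, apply Proposition \ref{tame} to the valuation ring $\OO_F[1/p]$ with $l=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T} and Corollary \ref{Q}]
If $l$ is the characteristic of $k$, both sides of the equivalence hold by Theorem \ref{A} and Lemma \ref{easy}. The other primes are covered by Proposition \ref{tame}. In the corollary every genus one curve over $k^{per}$ has a rational point. So each primary component of a class in $H^1(F,E)$ dies over $F^{met}$.
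\end{proof}

Clark \cite{Cl} constructs curves of degree prime to $p$ over $\Q_p$ without abelian points. Here is an example in $p$-power degree.

\begin{proposition}\label{sharp}
For every prime $p$ there is a genus one curve of $p$-power degree over $\Q_p$ with no point over $\Q_p^{ab}$.
\end{proposition}

\begin{proof}
Let $n=p^2$, and let $F_2|\Q_p$ be the unramified quadratic extension, with character $\chi$. The group $F_2^*/\Q_p^*$ has a cyclic quotient of order $n$. By class field theory it gives an extension $L|\Q_p$ with non-abelian Galois group $\Z/n\rtimes\{\pm1\}$. The first coordinate is a cocycle $\psi$ with values in $(\Z/n)(\chi)$, and it restricts to a non-zero homomorphism over $\Q_p^{ab}$.

Let $E$ be the twist by $\chi$ of the Tate curve with parameter $p^n$. The class of $p$ generates a submodule $(\Z/n)(\chi)$ of $E[n]$. The valuation induces a map $E(\overline\Q_p)\to(\Q/n\Z)(\chi)$ which is injective on this submodule. Hence the image of $\psi$ in $H^1(\Q_p^{ab},E)$ is non-zero.
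\end{proof}

\section{Solvable points over bases of higher dimension}

\begin{notation}
Let $R$, $K$ and $C$ be as in Theorem \ref{B}, and let $E$ be the Jacobian of $C$. By Lemma \ref{easy} we may assume that $K$ has characteristic zero and that $p\ge5$. Note that $R$ is a $\Z_{(p)}$-algebra. Put $\Omega=K^{sol}$, and fix in it compatible $p$-power roots of $p$ and a primitive $p$-th root of unity $\zeta$.

Let $B_0$ be the integral closure of $R$ in $\Omega$, which is henselian along $pB_0$, and let $A=B_0[1/p]$. If $B\supseteq B_0$ is an integrally closed subring of $\Omega$, we write $\widehat B$ for its $p$-adic completion and $\B=\widehat B[1/p]$. We use the same convention with subscripts, and we allow $\B=0$.
\end{notation}

\begin{lemma}\label{closed}
For every such $B$ the algebra $\B$ is perfectoid, with $\B^{\circ\circ}=\m\widehat B$. Every unit of $\B$ is a $p$-th power, and every $\Z/p$-torsor over $\B$ is trivial.
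\end{lemma}

\begin{proof}
The ring $B$ is integrally closed and all its elements are $p$-th powers. So Frobenius gives a bijection $B/p^{1/p}\to B/p$, and the first claim follows from Lemma 5.6 of \cite{Sch}. Given $u\in\B^*$, choose $u'\in B[1/p]$ with $u'/u\in1+p^2\widehat B$. Both $u'$ and $u'/u$ are $p$-th powers, hence so is $u$.

Let $\B'$ be a $\Z/p$-torsor, with generator $\sigma$ of its Galois group. Lemma \ref{trace}, applied to the multiplicative formal group, gives a unit $w\in\B'$ with $\sigma(w)=\zeta w$. Thus $\B'$ is the torsor of $p$-th roots of $w^p\in\B^*$, which is trivial.
\end{proof}

\begin{definition}\label{model}
We will show that $H^1(\Omega,E)[p]=0$ in case $(i)$, and that $H^1(A,\G)[p]=0$ in case $(ii)$, where $\G$ is the Jacobian of the given family over $A$. Either vanishing kills the whole $p$-primary part, and so proves the theorem.

In both cases a class killed by $p$ is given by a cocycle
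$$c:\Gamma=\operatorname{Gal}(L|\Omega)\longrightarrow E[p]\subseteq E(L),$$
where $L|\Omega$ is finite Galois and the integral closure $A_L$ of $A$ in $L$ is finite \'etale over $A$. In case $(ii)$ this follows from the Kummer sequence. In case $(i)$, descend $L$ to a finite extension $K'\subseteq\Omega$ of $K$. By the Krull--Akizuki theorem $A'=A\cap K'$ is a Dedekind ring, and it contains $\Q$. Choose an element which is a uniformizer at each of the finitely many ramified primes. Adjoining its $|\Gamma|$-th root to $K'$ removes the ramification, by Abhyankar's lemma.

In case $(i)$ let $\G$ be the base change to $A$ of the N\'eron model of $E$ over $A'$. It is smooth and quasi-projective \cite[6.4]{BLR}, and $\G[p]$ is finite \'etale of rank $p^2$ because $E[p]$ is unramified over $A'$. We will enlarge $K'$ finitely many times. By the N\'eron property the old $\G$ maps to the new one, so points already constructed are retained.

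Consider a Weierstrass equation for $E$ over an integrally closed ring $A^*$ with $A\subseteq A^*\subseteq\Omega$. In case $(i)$, once $K'$ is large enough, its smooth locus maps homomorphically to $\G_{A^*}$. This map is an open immersion if no fibre is cuspidal, and an isomorphism if the discriminant is a unit. In case $(ii)$ we only use equations with unit discriminant. These define $\G_{A^*}$, since an isomorphism between the generic fibres of elliptic curves over a normal domain extends.

Let $\C$ be the twist of $\G$ by $c$. It is a smooth quasi-projective $\G$-torsor over $A$, and for every $A$-algebra $D$ we have
$$\C(D)=\{P\in\G(D\otimes_AA_L):\ \sigma P-P=c_\sigma\text{ for all }\sigma\in\Gamma\}.$$
Note that $pP\in\G(D)$ for every $P\in\C(D)$. It suffices to prove that $\C(A)\ne\emptyset$, and by Theorem \ref{elkik} it is enough to find a point in $\C(\B_0)$.
\end{definition}

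\begin{notation}
Give $\mathsf a$ and $\mathsf b$ the weights $4$ and $6$, and let $\Delta$ be the discriminant of $y^2=x^3+\mathsf ax+\mathsf b$. Let $H\in\Z[\mathsf a,\mathsf b]$ be the coefficient of $T^p$ in the series $[p](T)$ of its formal group. It is homogeneous of weight $p-1$, and all earlier coefficients are divisible by $p$. In characteristic $p$ it vanishes exactly for supersingular and cuspidal curves, so the only common zero of $\Delta$ and $H$ there is $\mathsf a=\mathsf b=0$. By the graded Nakayama lemma, $\mathsf a$ and $\mathsf b$ are integral over $\Z_{(p)}[\Delta,H]$.

Choose an equation $y^2=x^3+ax+b$ for $E$ over $\Omega$ with $\Delta(a,b)=1$. Put $\pi=p^{1/p^2}$ and choose $f\in\Omega$ with
$$H(a,b)=(\pi f)^{p-1}.$$
Let $B_1$ be the integral closure of $R[f]$ in $\Omega$. If $f\ne0$, let $B_2$ and $B_{12}$ be those of $R[1/f]$ and $R[f,1/f]$.

By the integrality above, $a,b\in B_1$. So our equation defines an elliptic curve over $B_1$, whose formal group law we denote by $\Phi$. The equation with coefficients $(f^{-4}a,f^{-6}b)$ has $\Delta=f^{-12}$ and $H=\pi^{p-1}$, so its coefficients lie in $B_2$. In case $(ii)$ we have $j(E)\in A$, and hence $a,b,f\in A$.
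\end{notation}

\begin{proposition}\label{local}
The set $\C(\B_1)$ is non-empty. If $f\ne0$, there are $P_1\in\C(\B_1)$ and $P_2\in\C(\B_2)$ such that $pP_2=0$ and the point $Q=P_1-P_2\in\G(\B_{12})$ has coordinates $x\in\widehat B_{12}$ and $y\in\widehat B_{12}^*$.
\end{proposition}

\begin{proof}
Let $\B'=\B_1\otimes_AA_L$. A $p$-torsion point in $\G(\B')$ is defined over $\B'^\circ$, because the $p$-torsion of our curve is finite over $B_1$. Over the reduced ring $\B'^\circ/\B'^{\circ\circ}$ all fibres are supersingular, so the point reduces to zero and lies in $\Phi(\B'^{\circ\circ})$. In particular $c$ takes values in this group. Lemma \ref{trace} gives a point $P\in\C(\B_1)$ lying in $\Phi(\B'^{\circ\circ})$.

Now let $f\ne0$, and choose $\varpi\in B_0$ with $(\pi\varpi)^{p-1}=-p$. Up to roots of unity, $\varpi$ and $\varpi^p/p$ are the powers of $p$ with the positive exponents $\frac1{p-1}-\frac1{p^2}$ and $\frac1{p-1}-\frac1p$. So for the equation over $B_2$, the series $[p](\varpi s)/(p\varpi)$ is a restricted power series over $\widehat B_2$ congruent to $s-s^p$ modulo some $p^\delta$. By Hensel's lemma it has a root which is a unit.

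This root gives a nowhere vanishing section of $\G[p]$ over $\B_2$; the equation has no cuspidal fibres over $B_2[1/p]$, since $H$ is invertible there. The section generates a subgroup $\Z/p$, and by the Weil pairing the quotient is $\mu_p\cong\Z/p$. Lemma \ref{closed} now gives $H^1(\B_2,\G[p])=0$, which provides $P_2$.

By the argument of the first paragraph, $P_2$ lies in the formal group $\Phi$ over $\B_{12}\otimes_AA_L$. So the $\Gamma$-invariant point $P-P_2$ lies in $\Phi(\m\widehat B_{12})$. Since $GL_2(\mathbb F_3)$ is solvable, there is a point $S\in E(\Omega)$ of order three. As $6$ is invertible in $B_1$, we have $x(S)\in B_1$ and $y(S)\in B_1^*$. Put $P_1=P+S$. Then $Q$ is congruent to $S$ modulo $\m\widehat B_{12}$, which proves the last claim.
\end{proof}

If $f=0$ then $\B_1=\B_0$ and we are done. From now on we assume that $f\ne0$ and fix $P_1$, $P_2$ and $Q=(x,y)$ as above.

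\begin{lemma}\label{runge}
Let $N\ge1$. After enlarging $K'$ in case $(i)$, there are $Q'\in\G(A)$ and $\varepsilon\in\widehat B_{12}$ with $\varepsilon^2=1$ such that
$$\varepsilon Q-Q'\in\Phi(p^N\widehat B_{12}),\qquad\text{where }\varepsilon Q=(x,\varepsilon y).$$
\end{lemma}

\begin{proof}
Choose $x'\in B_{12}$ congruent to $x$ modulo $p^N$. In case $(ii)$ we have $x'\in A[1/f]$; we then choose $M\ge1$ with $f^Mx'\in fA$ and replace $x'$ by $x'+p^Nf^{-M}$. The congruence is preserved, and now $f^Mx'$ and $f^M$ generate the unit ideal of $A$. So in this case $x'$ defines a morphism $\operatorname{Spec}A\to\mathbb P^1$.

Since $\Omega$ is quadratically closed, there is a point $Q'=(x',y')\in E(\Omega)$, and $y'\in B_{12}$. In case $(i)$ it extends to $\G(A)$ by the N\'eron property, once it is defined over $K'$. In case $(ii)$ it extends because the $x$-coordinate $\G\to\mathbb P^1$ is finite and $A$ is integrally closed.

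Finally $(y'/y)^2$ lies in $1+p^N\widehat B_{12}$, so it has a square root $z$ in that group. Put $\varepsilon=y'/(yz)$. Then $\varepsilon Q$ and $Q'$ are congruent modulo $p^N$.
\end{proof}

\begin{notation}
Let $X=\operatorname{Spa}(\B_0,\B_0^\circ)$. For $\xi\in X$ let $\mathfrak p\subset A$ be the preimage of its support, and put
$$V_\xi=\{g\in A_{\mathfrak p}:|g(\xi)|\le1\}.$$
This ring contains $R$ and is integrally closed in $\Omega$. One of $f$ and $1/f$ lies in $A_{\mathfrak p}$: in case $(i)$ this is a valuation ring, and in case $(ii)$ we have $f\in A$. Hence the open sets
$$U_1=\{\xi:f\in V_\xi\},\qquad U_2=\{\xi:1/f\in V_\xi\}$$
cover $X$. For $i\in\{1,2,12\}$ and $\xi\in U_i$ we have $B_i\subseteq V_\xi$. This gives compatible homomorphisms $B_i\to\OO^+(U_i)$, which extend to $\widehat B_i$. We use them to regard points over $\B_i$ as points over $U_i$.
\end{notation}

\begin{lemma}\label{small}
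There is an $N\ge1$ such that every point of $\Phi(p^N\OO^+(U_{12}))\subseteq\G(U_{12})$ is the difference of a point of $\G(U_1)$ and a point of $\G(U_2)$. The same $N$ works after $K'$ is enlarged.
\end{lemma}

\begin{proof}
There are non-zero $d_1,\dots,d_r\in B_0$, elements $e_1,\dots,e_r\in B_1$ and an integer $m\ge0$ with
$$d_ia,\ d_ib\in B_0,\qquad\sum d_ie_i=p^m.$$
In case $(ii)$ take $r=1$, $e_1=1$ and $d_1=p^m$ with $m$ large. In case $(i)$ the fractional ideal $J=A'+A'a+A'b$ is invertible. Write $1=\sum d_ie_i$ with $d_i\in J^{-1}$ and $e_i\in J$, and multiply these elements by powers of $p$.

The equation with coefficients $(d_i^4a,d_i^6b)$ is defined over $B_0$. Let $\Phi_i$ be its formal group law. By Definition \ref{model} we have homomorphisms $\Phi_i(\m\OO^+(U))\to\G(U)$ for all open $U\subseteq X$. Over $U_{12}$ the image of $s$ is the point of $\Phi$ with parameter $d_is$. By Lemma \ref{cartan}, every such point is a difference of the required kind.

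Put $N=2m+1$ and let $t\in p^N\OO^+(U_{12})$. The series
$$g(s)=d_1e_1s\oplus\dots\oplus d_re_rs=p^ms+\cdots$$
formed with $\Phi$ has coefficients in $B_1$. By Hensel's lemma $g(s)=t$ for some $s\in p^{m+1}\OO^+(U_{12})$. So $t$ is a sum of points of the kind just considered.
\end{proof}

It remains to deal with the sign in Lemma \ref{runge}.

\begin{lemma}\label{sign}
Let $\varepsilon:U_{12}\to\{\pm1\}$ be locally constant. Then there are locally constant functions $\alpha_1,\beta:U_1\to\Z$ and $\alpha_2:U_2\to\Z$ such that
$$1=\varepsilon(\alpha_1-\alpha_2)+p\beta\qquad\text{on }U_{12}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{cartan} for the multiplicative formal group, $\zeta^\varepsilon=u_1/u_2$ with $u_i\in\OO(U_i)^*$. The functions $u_i^p$ glue to a unit of $\B_0$, which is of the form $w^p$ by Lemma \ref{closed}. So $u_i/w=\zeta^{\lambda_i}$ for locally constant functions $\lambda_i:U_i\to\Z/p$, and $\lambda_1-\lambda_2\equiv\varepsilon\pmod p$ on $U_{12}$.

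Let $\alpha_2$ be the even representative of $\lambda_2$ in $[1-p,p-1]$. Where $\lambda_1\ne0$, let $\alpha_1$ be its odd representative in $[2-p,p-2]$ and put $\beta=0$. Where $\lambda_1=0$, put $\alpha_1=0$ and $\beta=1$.

On $U_{12}$ the integer $\alpha_2+\varepsilon$ is an odd representative of $\lambda_1$ in $[-p,p]$. If $\lambda_1\ne0$ it equals $\alpha_1$, so $\varepsilon(\alpha_1-\alpha_2)=1$. If $\lambda_1=0$ then $\alpha_2=\varepsilon(p-1)$, so $\varepsilon(\alpha_1-\alpha_2)=1-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $N$ from Lemma \ref{small}, and then $Q'$ and $\varepsilon$ from Lemma \ref{runge}. On $U_{12}$ the element $\varepsilon$ is a locally constant function with values $\pm1$. Let $\alpha_1$, $\alpha_2$ and $\beta$ be given by Lemma \ref{sign}. Recall that $pP_1\in\G(U_1)$, and define
$$P_1'=P_1-\alpha_1Q'-\beta\cdot(pP_1)\in\C(U_1),\qquad P_2'=P_2-\alpha_2Q'\in\C(U_2).$$
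Since $pP_2=0$, we have $pP_1=pQ$ on $U_{12}$. Therefore
$$P_1'-P_2'=(1-p\beta)Q-(\alpha_1-\alpha_2)Q'=(\alpha_1-\alpha_2)(\varepsilon Q-Q'),$$
which lies in $\Phi(p^N\OO^+(U_{12}))$. By Lemma \ref{small} we can translate $P_1'$ and $P_2'$ by points of $\G(U_1)$ and $\G(U_2)$ so that they agree on $U_{12}$. They then glue to an element of $\C(X)$. Lemma \ref{global} gives $\C(\B_0)\ne\emptyset$, and Theorem \ref{elkik} gives $\C(A)\ne\emptyset$. By the reduction in Definition \ref{model} this proves the theorem.
\end{proof}

\begin{remark}\label{three}
Let $F|\Q_p$ be finite. The substitution $y=tx$ embeds the fraction field $K$ of $\OO_F[[x,y]]$ between $F(t)$ and $F(t)((x))$. By specialisation, a projective curve over $F(t)$ with a solvable point over $K$ has one over $F(t)$. So the analogue of Theorem \ref{B}$(i)$ for three-dimensional complete local domains would give solvable points on all genus one curves of $p$-power degree over $\overline\Q_p(t)\cong\mathbb C(t)$. Our method does not reach this case, since Lemma \ref{cartan} and Theorem \ref{elkik} both require an affine base.
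\end{remark}

\end{document}
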